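\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,cases}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\vep}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\ul}{\underline}
\newcommand{\wh}{\widehat}

\title[Long time behavior in singular Dirichlet problems]{Long time behavior and sharp phase shifts in singular Dirichlet problems for fully nonlinear parabolic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

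\begin{abstract}
We determine the long time behavior of solutions to $u_t=f(g(Du)\det D^2u)$ with infinite boundary values on a bounded convex domain of $\R^n$. For $n=1$ this answers a question of Kagaya. If $g$ is integrable, solutions take the shape of the traveling wave for an arbitrary increasing nonlinearity $f$, and for $n=1$ they need not be convex. The position of the wave may nevertheless drift. On intervals and balls we find the threshold for this drift and its exact leading term. For bounded data and $g(p)\approx|p|^{-\alpha}$, the phase converges if $\alpha>n+\frac12$, and otherwise lags by a logarithm or a power of $t$. For $\alpha\le n$ we obtain the exact superlinear growth, the limit profile and the existence threshold.
\end{abstract}

\subjclass[2020]{35B40, 35K55, 35K96, 35D40}
\keywords{singular Dirichlet problem, viscosity solutions, traveling waves, logarithmic delay, flows by powers of curvature}
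\maketitle

\section{Introduction}

Let $n\ge1$ and let $\Omega\subset\R^n$ be a bounded convex domain containing the origin. Our subject is the behavior as $t\to\infty$ of solutions to
\begin{numcases}{}
u_t-f(g(Du)\det D^2u)=0 & in $\Omega\times(0,\infty)$, \label{eq}\\
u=\infty & on $\partial\Omega\times(0,\infty)$, \label{bc}\\
u(\cdot,0)=u_0 & in $\Omega$, \label{ic}
\end{numcases}
where $u_0\in C(\Omega)$ is bounded from below. For $n=1$ this is the problem of Kagaya \cite{K}. We read \eqref{bc} as a state constraint condition, which also covers the singular Neumann problem of \cite{KL}. We always assume the first of the following conditions, and use the others when stated.
\begin{itemize}
\item[(A1)] $f$ is an increasing homeomorphism of $\R$ with $f(0)=0$, and $g\in C(\R^n)$ is positive.
\item[(A2)] For some $\alpha\in\R$ and some positive $a\in C(S^{n-1})$, we have $r^\alpha g(r\nu)\to a(\nu)$ as $r\to\infty$, uniformly in $\nu\in S^{n-1}$.
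\item[(A3)] For some $\beta>0$, we have $s^{-\beta}f(s)\to1$ as $s\to\infty$.
\item[(A4)] $g\in L^1(\R^n)$. If $n\ge2$, then $g\in C^{0,\vartheta}_{\rm loc}(\R^n)$ for some $\vartheta\in(0,1)$.
\end{itemize}
Any positive limit in (A3) can be normalized to $1$ by rescaling time.

Two examples motivate this class. One is the $p$-Laplace type equation of \cite{K}, where
\begin{equation}\label{plap}
n=1,\qquad f(s)=|s|^{\beta-1}s,\qquad g(s)=(p-1)|s|^{p-2}+\vep,\qquad \alpha=2-p,
\end{equation}
with $p\ge2$ and $\vep>0$. The other is the motion of a graph by the $\beta$-th power of its Gauss curvature (its curvature if $n=1$) in the cylinder $\Omega\times\R$, where
\begin{equation}\label{gcf}
f(s)=|s|^{\beta-1}s,\qquad g(p)=(1+|p|^2)^{-\alpha/2},\qquad \alpha=n+2-1/\beta.
\end{equation}
The following results are the closest to ours.
\begin{itemize}
\item[(I)] For $n=1$, Kagaya \cite{K} constructed solutions when $\beta(1-\alpha)<1$ and showed that none exist otherwise. Traveling waves exist exactly when $\alpha>1$.
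\item[(II)] For $n=1$ and $\alpha>2$, the wave is bounded. Kagaya and Liu \cite{KL} proved that it attracts bounded convex solutions, under further conditions on $f$ and $g$.
\item[(III)] For \eqref{gcf} with $\beta>\frac12$, Choi, Choi and Daskalopoulos \cite{CCD1,CCD2} proved for convex solutions that $u-\inf u$ converges locally smoothly to the translator of Urbas \cite{U}. For $n\ge2$ and $\beta<1$ they impose integral curvature bounds on the data.
\end{itemize}
The long time behavior, including the range $\alpha\le1$, is left open in \cite{K}, as are the existence thresholds in higher dimensions. We treat both questions. We also locate the solution relative to the wave, which the normalization in (III) does not do.

The main difficulty is the lack of structure. The proofs of (III) use a differential Harnack inequality and monotonicity formulas, which depend on convexity and on the homogeneity of $f$. Under (A1) the equation cannot even be linearized. Moreover, the distance from the wave may be unbounded in both space and time. We therefore estimate $u(x,t)-u(y,t)$ by a time-independent barrier whose construction does not involve $f$. To locate the wave, we use a second family of barriers, in which the slope is the independent variable.

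We begin with integrable $g$. Put
\[
\lambda=\frac1{|\Omega|}\int_{\R^n}g\,dp,\qquad c=f(\lambda).
\]
By Proposition \ref{prop:U}, there is a unique convex $W\in C^2(\Omega)$ with $g(DW)\det D^2W=\lambda$, $DW(\Omega)=\R^n$ and $W(0)=0$. The traveling wave is $W(x)+ct$.

\begin{thm}\label{thm:wave}
Assume (A4). Let $u$ be a continuous solution of \eqref{eq}--\eqref{ic}, convex in $x$ if $n\ge2$. Then, locally uniformly in $(x,s)\in\Omega\times\R$,
\[
u(x,t+s)-u(0,t)\to W(x)+cs\quad\text{as }t\to\infty.
\]
\end{thm}

There is no restriction on the growth or oscillation of $u_0$ near $\partial\Omega$.

To describe $u(0,t)-ct$, let $\Omega=B_b$ be the ball of radius $b$ about the origin, let $\alpha>n$, and put $\gamma_*=\frac{n+1-\alpha}{\alpha-n}$. We consider the following data.
\begin{itemize}
\item[(B)] There are $\gamma>0$ with $\gamma\ge\gamma_*$ and $D_\pm\in[0,\infty)$ such that $(b-|x|)^\gamma u_0(x)\to D_\pm$ as $x\to\pm b$. If $n\ge2$, the limit is taken as $|x|\to b$, and $D_+=D_-$.
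\end{itemize}
This includes all bounded data and all data satisfying condition (B3) of \cite{K}. If $\gamma_*>0$, then $W$ satisfies (B) with $\gamma=\gamma_*$ and positive constants $D^W_\pm$. Put $q=\gamma/(1+\gamma)$ and $a_\pm=b^{1-n}a(\pm e_1)$. For each sign, let $N_s$ solve
\begin{equation}\label{ode}
N''=\frac{a_\pm}{q}\,\xi^{q-1}\Big(\frac1{f^{-1}(c+N)}\Big)'\quad(\xi>0),\qquad N(0)=0,\quad N'(0)=s,
\end{equation}
and write $\varrho_s=1/f^{-1}(c+N_s)$. Define
\begin{equation}\label{ell}
\ell_\pm=\begin{cases}
(D_\pm/c)^{1/\gamma}&\text{if }\gamma>\gamma_*,\\
-\gamma\sup\{s:\ \lambda\varrho_s(\infty)>(D_\pm/D_\pm^W)^{1-q}\}&\text{if }\gamma=\gamma_*.
\end{cases}
\end{equation}
In the second case $\ell_\pm$ is finite and has the sign of $D_\pm-D_\pm^W$, by Lemma \ref{lem:ode}.

\begin{thm}\label{thm:phase}
In the setting of Theorem \ref{thm:wave}, let $\Omega=B_b$, and let $g$ be radial if $n\ge2$. Assume (A2) with $\alpha>n$, (B), and $f\in C^2((0,\infty))$ with $f'>0$. Then the following hold locally uniformly in $\Omega$ as $t\to\infty$.
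\begin{itemize}
\item[(a)] If $\gamma<1$, then $u(x,t)-ct\to W(x)+C$ for some $C\in\R$.
\item[(b)] If $\gamma\ge1$, then
\[
u(x,t)=ct+\Big(\frac{n\lambda f'(\lambda)}{2b}(\ell_++\ell_-)+o(1)\Big)\int_1^t s^{-1/\gamma}\,ds.
\]
\end{itemize}
\end{thm}

For bounded data, the phase thus converges if and only if $\alpha>n+\frac12$, that is, if and only if $W\in L^1(\Omega)$. Otherwise the solution falls infinitely far behind every traveling wave, and the leading term of the delay does not depend on $u_0$.

When $\alpha\le n$, solutions accelerate. The next result needs neither continuity nor convexity. On $S^0$ we use the counting measure.

\begin{thm}\label{thm:growth}
Assume (A2), (A3) and $0\le\beta(n-\alpha)<1$. Every solution of \eqref{eq}--\eqref{ic} satisfies the following, locally uniformly in $\Omega$ as $t\to\infty$.
\begin{itemize}
\item[(a)] If $\alpha=n$, then $u(x,t)=(1+o(1))\,t\,(\Lambda\log t)^\beta$, where $\Lambda=|\Omega|^{-1}\int_{S^{n-1}}a$.
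\item[(b)] If $\alpha<n$, then $t^{-\sigma}u(x,t)\to V(x)$, where $\sigma=1/(1-\beta(n-\alpha))$. The function $V$ is positive, and is the unique solution, in the sense of Definition \ref{def:V}, of
\begin{equation}\label{Veq}
a\Big(\frac{DV}{|DV|}\Big)|DV|^{-\alpha}\det D^2V=(\sigma V)^{1/\beta}\ \text{ in }\Omega,\qquad V=\infty\ \text{ on }\partial\Omega.
\end{equation}
\end{itemize}
\end{thm}

The remaining exponents admit no solutions.

\begin{thm}\label{thm:exist}
Assume (A2) and (A3).
\begin{itemize}
\item[(a)] If $\beta(n-\alpha)\ge1$, then \eqref{eq}--\eqref{ic} has no solution.
\item[(b)] If $\beta(n-\alpha)<1$ and $u_0$ is convex, then there is a continuous solution $u\ge u_0$ which is convex in $x$.
\end{itemize}
The conclusion of (b) also holds for convex $u_0$ under (A1) and (A4) alone.
\end{thm}

For the two examples these theorems give the following.

\begin{cor}
For \eqref{plap} with $\beta(p-1)<1$, every solution satisfies $t^{-\sigma}u\to V$ locally uniformly, where $\sigma=1/(1-\beta(p-1))$ and $V>0$ does not depend on $u_0$.
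\end{cor}

\begin{cor}
Consider \eqref{gcf} on $B_b$. Let $u$ be a continuous solution with bounded $u_0$, convex in $x$ if $n\ge2$. Then
\[
u(0,t)=\begin{cases}
ct+C+o(1)&\text{if }\beta>\frac23,\\
ct-(\kappa+o(1))\log t&\text{if }\beta=\frac23,\\
ct-(\kappa+o(1))\,t^{(2-3\beta)/(1-\beta)}&\text{if }\frac12<\beta<\frac23,\\
(1+o(1))\,t\sqrt{nb^{-n}\log t}&\text{if }\beta=\frac12,\\
(\kappa+o(1))\,t^{1/(2\beta)}&\text{if }0<\beta<\frac12,
\end{cases}
\]
where $C\in\R$, and $\kappa>0$ depends only on $n$, $b$ and $\beta$.
\end{cor}

We make no claim about uniqueness for \eqref{eq}--\eqref{ic}, about convergence of derivatives, or about the phase on domains other than balls.

Several other works are related to ours. Convergence to translating solutions with bounded gradient was proved in \cite{AW,Ki,SS}. Barles, Porretta and Tabet Tchamba \cite{BPT} studied the Dirichlet problem for $u_t-\Delta u+|Du|^m=h(x)$. They found a threshold at $m=\frac32$, and delays of the same orders as those obtained here for $n=1$ and $\alpha=m$. Theorem \ref{thm:phase} is a counterpart of their result which also identifies the coefficient. Large solutions of the fast $p$-Laplace equation and their growth were studied in \cite{BIV}.

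Our methods also have precedents. Estimating $u(x,t)-u(y,t)$ goes back to Kruzhkov \cite{Kr} and Ishii and Lions \cite{IL}. Combining a Lyapunov function with an interior estimate is familiar from the ergodic theory of diffusions. The treatment of vanishing gradients in \eqref{Veq} follows \cite{IS,OS}.

Section \ref{sec:def} fixes the notion of solution, and Section \ref{sec:comp} contains the comparison results. Theorem \ref{thm:exist} is proved in Section \ref{sec:exist}, and Theorems \ref{thm:wave}--\ref{thm:growth} in Section \ref{sec:long}. The appendix collects the facts we need about wave profiles and about \eqref{ode}.

\section{Definition of viscosity solutions}\label{sec:def}

Write $Q=\Omega\times(0,\infty)$, $Q_0=\Omega\times[0,\infty)$ and $d=\operatorname{diam}\Omega$. Fix $r_0>0$ with $\ol B_{4r_0}\subset\Omega$. The upper and lower semicontinuous envelopes of $u$, defined on the closure of its domain, are $u^*$ and $u_*$. The Legendre transform of $U$ is $\wh U$.

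If $n=1$, let $\cD(X)=X$. If $n\ge2$, let $\cD(X)=\det X$ for $X\ge0$ and $\cD(X)=0$ for all other symmetric matrices. In both cases $\cD$ is continuous and nondecreasing. Put
\[
\M[\phi]=g(D\phi)\,\cD(D^2\phi).
\]
Test functions are of class $C^{2,1}$: the derivatives $\phi_t$, $D\phi$ and $D^2\phi$ are continuous.

\begin{defi}\label{def:sol}
An upper semicontinuous $u:Q_0\to\R$ is a \emph{sub-solution} if $\phi_t\le f(\M[\phi])$ at every local maximum point of $u-\phi$ in $Q$.

A lower semicontinuous $v:\ol Q\to\R\cup\{\infty\}$ is a \emph{super-solution} if $\phi_t\ge f(\M[\phi])$ at every point of $\ol\Omega\times(0,\infty)$ where $v-\phi$ has a finite local minimum relative to $\ol Q$.

A locally bounded $u:Q_0\to\R$ is a \emph{solution} of \eqref{eq}--\eqref{ic} if $u^*$ is a sub-solution, $u_*$ is a super-solution, $u^*(\cdot,0)=u_0$ in $\Omega$, and $u_*(\cdot,0)=(u_0)_*$ on $\ol\Omega$.
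\end{defi}

The requirement at boundary points is the state constraint condition; see \cite{CIL,LL}. It is automatic if $u\to\infty$ at $\partial\Omega$ locally uniformly in $t>0$. The solutions constructed in \cite{K} satisfy Definition \ref{def:sol}, because they lie above the continuous lower barriers used there. The classical solutions of \eqref{gcf} with $u_0\to\infty$ at $\partial\Omega$ obtained in \cite{CDKL} satisfy it too.

We use the theorem on sums \cite[Theorems 3.2 and 8.3]{CIL} relative to $\ol\Omega$. A function taking the value $\infty$ is first truncated above its value at the point considered.

\section{Comparison principle}\label{sec:comp}

We first record the comparison with classical barriers.

\begin{lem}\label{lem:comp}
Let $0\le t_0<T$.
\begin{itemize}
\item[(a)] Let $v$ be a super-solution. Let $\Phi$ be $C^{2,1}$ on $\Omega_1\times[t_0,T]$ for some open $\Omega_1\supset\ol\Omega$, with $\Phi_t\le f(\M[\Phi])$ for $x\in\ol\Omega$. If $\Phi\le v$ on $\ol\Omega\times\{t_0\}$, then $\Phi\le v$ on $\ol\Omega\times[t_0,T)$.
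\item[(b)] Let $u$ be a sub-solution. Let $O$ be relatively open in $\R^n\times[t_0,T]$, with $\ol O\subset Q_0$. Let $\Phi:\ol O\to\R\cup\{\infty\}$ be continuous, and $C^{2,1}$ in $O$ with $\Phi_t\ge f(\M[\Phi])$. If $u\le\Phi$ for $t=t_0$ and on $\ol O\setminus O$, then $u\le\Phi$ in $O$ for $t<T$.
\end{itemize}
\end{lem}

\begin{proof}
Otherwise $\Phi-v-\eta/(T-t)$, respectively $u-\Phi-\eta/(T-t)$, has a positive maximum for small $\eta>0$. Definition \ref{def:sol} applies at the maximum point and gives $\eta/(T-t)^2\le0$.
\end{proof}

In the rest of this section we assume (A4). Put $F(x,y)=W(x)-W(y)$. For a $C^2$ function $\psi(x,y)$, let
\[
\M_1\psi=\M[\psi(\cdot,y)](x),\qquad \M_2\psi=\M[-\psi(x,\cdot)](y).
\]
Formally, $w=u(x,t)-u(y,t)$ solves $w_t=f(\M_1w)-f(\M_2w)$, and $F$ is a stationary solution. We perturb $F$ into a strict super-solution outside an arbitrarily small ball.

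\begin{prop}\label{prop:Psi}
Let $K\subset\Omega$ be compact, let $B\subset\Omega\times\Omega$ be an open ball, and let $\vep>0$. There are an open set $\Omega'$ with $K\subset\Omega'\Subset\Omega$, a number $\kappa>0$ and a function $\Psi\in C(\Omega'\times\ol\Omega)$ with the following properties.
\begin{itemize}
\item[(i)] $|\Psi-F|\le\vep$ on $K\times K$, and $\Psi(x,x)\ge-\vep$ for $x\in\Omega'$. Also $\Psi(x,y)\to\infty$ as $x\to\partial\Omega'$, uniformly in $y$.
\item[(ii)] At every point of $(\Omega'\times\ol\Omega)\setminus B$, some $C^2$ function $\psi$ touches $\Psi$ locally from above and satisfies $f(\M_1\psi)-f(\M_2\psi)\le-\kappa$ at that point.
\end{itemize}
\end{prop}

\begin{proof}
Choose $\zeta\in C^\infty(\ol\Omega)$ with $\int_\Omega\zeta=0$, $-2\le\zeta\le1$, and $\zeta=-2$ near $\partial\Omega$. After enlarging $K$, we may assume that $\zeta=-2$ outside $K$.

\smallskip\noindent\ul{\textit{Step 1. The inner barrier.}}
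The map $DF:\Omega\times\Omega\to\R^{2n}$ is a $C^1$ diffeomorphism. Let $P_0$ be the image of the center of $B$. Choose $L$ with $|DF-P_0|^2<L$ on $K\times K$. The set $E=\{|DF-P_0|^2\le L+1\}$ is compact. Let $E'\subset\Omega\times\Omega$ be a compact convex neighborhood of $E$. Put
\[
\Theta(P)=e^{-NL}-e^{-N|P-P_0|^2},\qquad A(x,y)=\operatorname{diag}(D^2W(x),D^2W(y))>0.
\]
We have $D^2\Theta=e^{-N|P-P_0|^2}\big(2NI-4N^2(P-P_0)\otimes(P-P_0)\big)$. Hence we can fix $N$ so large that, for some $c_0>0$,
\begin{equation}\label{hopf}
\operatorname{tr}\big(A\,D^2\Theta(DF)\big)\le-c_0\quad\text{on }E'\setminus B',
\end{equation}
where $B'$ is the ball concentric with $B$ of half its radius.

Since $g$ need not be differentiable, we deform $F$ by moving points and keeping slopes. For $z\in E'$, $P=DF(z)$ and small $\eta>0$, define
\[
Z(z)=z-\eta D\Theta(P),\qquad \Psi_1(Z(z))=F(z)+\eta\big(\Theta(P)-P\cdot D\Theta(P)\big).
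\]
The map $Z$ is $C^1$-close to the identity. So it is a diffeomorphism onto a neighborhood of $E$, and $Z^{-1}(E\setminus B)\subset E'\setminus B'$. Differentiation gives $D\Psi_1(Z(z))=DF(z)$. Thus $\Psi_1\in C^2$ and, with $H=D^2F(z)$,
\[
D^2\Psi_1(Z(z))=H(I-\eta D^2\Theta\,H)^{-1}=H+\eta H\,D^2\Theta\,H+O(\eta^2).
\]
We expand the determinants of the two diagonal blocks and use $\M[W]=\lambda$. At $Z(z)$ this gives $\M_2\Psi_1=\lambda+O(\eta)$ and
\[
\M_1\Psi_1-\M_2\Psi_1=\lambda\eta\operatorname{tr}\big(A(z)D^2\Theta(P)\big)+O(\eta^2).
\]
Taylor's formula also gives $\Psi_1=F+\eta\Theta(DF)+O(\eta^2)$ on $E$. By \eqref{hopf}, we can fix $\eta$ so that
\begin{equation}\label{inner}
\begin{gathered}
\M_1\Psi_1-\M_2\Psi_1\le-\lambda\eta c_0/2\ \text{ on }E\setminus B,\qquad |\Psi_1-F|\le\vep\ \text{ on }E,\\
\Psi_1<F\ \text{ on }K\times K,\qquad \Psi_1>F\ \text{ on }\partial E.
\end{gathered}
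\end{equation}

\smallskip\noindent\ul{\textit{Step 2. The outer barrier.}}
For $|\delta|\le\frac14$, let $U_\delta$ be given by Proposition \ref{prop:U} with $h=g$, $\mu=\lambda(1+\delta\zeta)$ and $U_\delta(0)=0$. By \eqref{height}, these convex functions are locally uniformly bounded. The gradient of any limit as $\delta\to0$ pushes $\lambda\,dx$ forward to $g\,dp$. By uniqueness, $U_\delta\to W$ locally uniformly.

For small $\delta>0$ put $\theta=1-\delta^2$. In the notation of Lemma \ref{lem:shrink}, let
\[
\Omega'=\Omega^\theta,\qquad W_+=(U_\delta)^\theta,\qquad W_-(y)=\theta^{-1}U_{-\delta}(\theta y),
\]
and put $\Psi_2(x,y)=W_+(x)-W_-(y)$. Then $W_+\to\infty$ at $\partial\Omega'$, the function $W_-$ is $C^2$ near $\ol\Omega$, and $W_\pm\to W$ locally uniformly as $\delta\to0$. Moreover,
\[
\M[W_+]\le\lambda(1+\delta\zeta)+O(\delta^2),\qquad \M[W_-]=\lambda(1-\delta\zeta)+O(\delta^2).
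\]
Outside $K\times K$ we have $\zeta(x)+\zeta(y)\le-1$. So, for small $\delta$,
\begin{equation}\label{outer}
\M_1\Psi_2-\M_2\Psi_2\le-\lambda\delta/2\quad\text{outside }K\times K.
\end{equation}
The function $W_+-W_-$ attains its minimum in $\Omega'$. At a minimum point $\M[W_+]\ge\M[W_-]$, so this point lies in $K$. Hence $\Psi_2(x,x)\ge-\vep$ on $\Omega'$ for small $\delta$.

\smallskip\noindent\ul{\textit{Step 3. Gluing.}}
Fix $\delta$ so small that, in addition, $E\subset\Omega'\times\Omega$, $\Psi_1<\Psi_2$ on $K\times K$, and $\Psi_1>\Psi_2$ on $\partial E$. Let $\Psi=\min\{\Psi_1,\Psi_2\}$ on $E$ and $\Psi=\Psi_2$ elsewhere. Then $\Psi$ is continuous and satisfies (i).

For (ii), take $\psi=\Psi_2$ where $\Psi=\Psi_2$, and $\psi=\Psi_1$ at the other points. By \eqref{inner} and \eqref{outer}, $\M_2\psi-\M_1\psi$ has a positive lower bound outside $B$, while $\M_2\psi$ is bounded. Since $f$ is continuous and strictly increasing, (ii) follows.
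\end{proof}

\begin{thm}\label{thm:two}
Let $u$ be a continuous solution, and let $\Psi$, $B$ and $\vep$ be as in Proposition \ref{prop:Psi}. For a closed set $\Sigma\subset\R^{2n}$ meeting $\Omega'\times\ol\Omega$, put
\[
m(t)=\max\{u(x,t)-u_*(y,t)-\Psi(x,y):(x,y)\in\Sigma\cap(\Omega'\times\ol\Omega)\}.
\]
Suppose that no maximum point lies in $B\cup\partial\Sigma$ whenever $m(t)>2\vep$. Then $\limsup_{t\to\infty}m(t)\le2\vep$.
\end{thm}

\begin{proof}
Take $A>\max\{m(0),0\}$ and let $\omega(t)=2\vep+Ae^{-\kappa t/(2A)}$, so that $\omega'\ge-\kappa/2$. We show that $m\le\omega$. Otherwise, for suitable $T,\eta>0$, the function
\[
u(x,t)-u_*(y,t)-\Psi(x,y)-\omega(t)-\frac{\eta}{T-t}
\]
has a positive maximum over $(x,y)\in\Sigma$ and $0\le t<T$. At a maximum point, $t>0$ and $(x,y)\notin B\cup\partial\Sigma$. If we replace $\Psi$ by the function $\psi$ of Proposition \ref{prop:Psi}, the point is still a local maximum.

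For every $\iota>0$, the theorem on sums gives $(\tau_1,D_x\psi,X)\in\ol P^{2,+}u(x,t)$ and $(\tau_2,-D_y\psi,Y)\in\ol P^{2,-}u_*(y,t)$ with
\[
\tau_1-\tau_2\ge-\kappa/2,\qquad X\le D_x^2\psi+\iota I,\qquad Y\ge-D_y^2\psi-\iota I.
\]
We apply Definition \ref{def:sol}, which allows $y\in\partial\Omega$, and let $\iota\to0$. This yields $-\kappa/2\le f(\M_1\psi)-f(\M_2\psi)\le-\kappa$, a contradiction.
\end{proof}

\section{Existence and nonexistence of solutions}\label{sec:exist}

A wave whose domain shrinks gains a vertical speed proportional to its slope. We can therefore multiply its curvature at slope $p$ by a factor of order $|p|^{1/\beta}$ and keep a super-solution. Such a profile fits in a bounded domain when $g(p)|p|^{-1/\beta}$ is integrable at infinity, that is, when $\beta(n-\alpha)<1$. We make this quantitative, since it also yields the growth rates. For $R\ge1$ put
\[
\chi_R(p)=\max\{1,|p|/R\}^{1/\beta},\qquad \mu_R=\frac1{|\Omega|}\int_{\R^n}\frac g{\chi_R}\,dp.
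\]

\begin{lem}\label{lem:growth}
Assume (A2), (A3) and $\beta(n-\alpha)<1$. Fix $0<\eta<\frac18$ and put
\[
S_R=\sup_{s\ge1}s^{-\beta}f\big((1-3\eta)^{-n-1}\mu_Rs\big).
\]
There are numbers $H_R\ge0$, and a constant $C_\eta$ independent of $R$ and $T$, such that the following hold.
\begin{itemize}
\item[(a)] If $TS_R\le\eta r_0R$, every sub-solution $w$ with $w(\cdot,0)\le u_0$ satisfies
\[
w\le C_\eta+2H_R+TS_R\quad\text{on }(1-4\eta)\ol\Omega\times[0,T].
\]
\item[(b)] Every solution satisfies $u(x,t)\ge\inf u_0-2H_R+tf((1-\eta)^{n+1}\mu_R)$.
\item[(c)] As $R\to\infty$, we have $S_R=o(R)$. If $\alpha<n$, then $S_R=O(R^{\beta(n-\alpha)})$ and $H_R=O(R)$. If $\alpha=n$, then $\mu_R/\log R\to\Lambda$ and $H_R=O(R^{1-\delta})$ for some $\delta>0$.
\end{itemize}
\end{lem}

\begin{proof}
Choose a smooth $h$ with $g/\chi_R\le h\le(1+\eta)g/\chi_R$. Let $U$ be given by Proposition \ref{prop:U} with constant $\mu$ and $\min U=0$. Then
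\[
(1-\eta)\mu_R\le\M[U]\le(1+\eta)\mu_R\,\chi_R(DU).
\]
Let $H_R$ be the maximum of $U$ on $(1-\eta)\ol\Omega$. Part (b) follows from Lemma \ref{lem:comp}(a), applied to
\[
(1-\eta)^{-1}U((1-\eta)x)+\inf u_0-2H_R+tf((1-\eta)^{n+1}\mu_R).
\]

For (a), put $\theta(t)=1-\eta-\eta t/T$ for $0\le t\le2T$, and $C_\eta=\sup_{\Omega^{1-\eta}}u_0$. Let
\[
\Phi(x,t)=C_\eta+U^{\theta(t)}(x)+(S_R+H_R/T)t\qquad(x\in\Omega^{\theta(t)}).
\]
With $p=D\Phi$, Lemma \ref{lem:shrink} gives
\[
\Phi_t\ge S_R+\eta r_0|p|/T\ge S_R\,\chi_R(p)^\beta\ge f(\M[\Phi]).
\]
Thus $w\le\Phi$ by Lemma \ref{lem:comp}(b). Finally, $U^\theta(x)\le\theta U(x/\theta)\le H_R$ on $(1-4\eta)\ol\Omega$.

For (c), note that $S_R\le C\mu_R^\beta$ by (A3). By (A2), $\mu_R$ is bounded if $\alpha>n$, asymptotic to $\Lambda\log R$ if $\alpha=n$, and comparable to $R^{n-\alpha}$ if $\alpha<n$. By \eqref{height},
\[
\mu_R\le C\int_{|p|\ge H_R/d}\frac g{\chi_R}\,dp.
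\]
If $\alpha<n$ and $A\ge1$, the integral over $|p|\ge AR$ is at most $CA^{n-\alpha-1/\beta}R^{n-\alpha}$. If $\alpha=n$, the integral over $|p|\ge R^{1-\delta}$ is at most $C(1+\delta\log R)$. Taking $A$ large, respectively $\delta$ small, gives the bounds on $H_R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exist}]
(a) Fix $z$ with $\operatorname{dist}(z,\Omega)\ge1$ and let $\phi=e^{N|x-z|^2}$. Then $\det D^2\phi=(2N\phi)^n(1+2N|x-z|^2)$. For $A\ge1$ and large $N$, it follows that on $\ol\Omega$
\[
f(\M[A\phi])\ge c_1(NA\phi)^{\beta(n-\alpha)}N^\beta\ge c_1N^{1+\beta}A\phi,
\]
with $c_1>0$ independent of $A$ and $N$. By Lemma \ref{lem:comp}(a), a solution would satisfy
\[
u(x,t)\ge\inf u_0+A\big(e^{c_1N^{1+\beta}t}\phi(x)-\max\nolimits_{\ol\Omega}\phi\big).
\]
For fixed $t>0$ the bracket is positive when $N$ is large. Letting $A\to\infty$ gives a contradiction.

(b) Let $\mathcal S$ be the set of continuous sub-solutions $w$ which are convex in $x$ and satisfy $w(\cdot,0)\le u_0$. It contains $u_0$. Put $u=\sup\mathcal S$, so that $u\ge u_0$, with equality at $t=0$. By Lemma \ref{lem:growth}, $u$ is locally bounded. Under (A4) we use the barriers $W^\theta+f(\theta^{-n}\lambda)t+C$ instead. By convexity, $u$ is locally Lipschitz in $x$, locally uniformly in $t$.

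If $w\in\mathcal S$ and $h>0$, then $\max\{u_0,w(\cdot,(t-h)_+)\}\in\mathcal S$. Indeed, a test function touching it from above at a time $t\le h$ has $\phi_t\le0$ and $D^2\phi\ge0$. Hence $u$ is nondecreasing in $t$.

Next we compare each $w\in\mathcal S$, on a small cylinder, with
\begin{equation}\label{parab}
u(x_0,t_0)+\vep+A|x-x_0|^2+A'(t-t_0).
\end{equation}
Here $A$ and $A'$ depend only on $\vep$ and the local bounds. This gives $u(x_0,t)\le u(x_0,t_0)+\vep+A'(t-t_0)$ for $t\ge t_0$. So $u$ is continuous. As a supremum of sub-solutions, it belongs to $\mathcal S$.

Suppose that $\phi$ touches $u_*$ from below at $z_0\in\ol\Omega\times(0,\infty)$, and that $\phi_t<f(\M[\phi])$ there. Monotonicity gives $\phi_t\ge0$, hence $D^2\phi>0$. Near $z_0$, replace $u$ by $\max\{u,\phi+\delta-|z-z_0|^4\}$, where $z=(x,t)$ and $\delta>0$ is small. The result is a continuous sub-solution. It is locally convex in $x$, hence convex, and it exceeds $u$ somewhere in $Q$. This contradicts the definition of $u$. So $u_*$ is a super-solution.
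\end{proof}

\begin{rmk}
For $n=1$ and $\alpha>1$, all the data for which \cite{K} constructs a solution $u$ admit a continuous solution, whether or not they are convex. To see this, let $h=(b-x)^{-k}+(b+x)^{-k}$ with $k$ large. By \cite[Theorems 1.1, 1.2 and 3.4]{K}, the data $\max\{u_0,h-j\}$ have continuous solutions $u_j$, and comparison holds for sub- and super-solutions with such data. Hence $u_j$ decreases in $j$, and $u_j\ge\max\{u^*,h-j\}$.

On $[x_0-r,x_0+r]^2\times[0,T)$ we have, for all large $j$,
\[
u_j(x,t)-u_j(y,t)\le\vep+A(x-x_0)^2+A(y-x_0)^2+A'\Big(|x-y|-\frac{|x-y|^2}{4r}\Big).
\]
Indeed, choose $A$ and then $A'>4rA$, independently of $j$, so that this holds on the parabolic boundary. It holds on the diagonal. Off the diagonal the right-hand side is strictly concave in each variable, so the argument of Theorem \ref{thm:two} applies. Together with barriers of the form \eqref{parab}, this gives local equicontinuity. Thus $\lim u_j\ge u$ is a continuous solution.
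\end{rmk}

\section{Long time behavior of solutions}\label{sec:long}

\subsection{Convergence of the shape for integrable $g$}

It remains to check the hypothesis of Theorem \ref{thm:two}. In one dimension the diagonal separates the square, and we put the exceptional ball on the other side of it. In higher dimensions convexity controls the solution on that ball.

\begin{proof}[Proof of Theorem \ref{thm:wave}]
Fix $\vep>0$ and a compact $K$ with $\ol B_{2r_0}\subset K\subset\Omega$.

Let $n=1$. Take $\Sigma=\{x\ge y\}$ and $B\subset\{x<y\}$. On $\partial\Sigma$ the function in the definition of $m$ equals $-\Psi(x,x)\le\vep$, so Theorem \ref{thm:two} applies. It applies also with the two half-planes interchanged.

Let $n\ge2$. Take $\Sigma=\R^{2n}$, and let $B$ be the ball of radius $r\le r_0$ about $(0,0)$. Let $C_0$ be the oscillation of $W$ on $\ol B_{2r_0}$. The oscillation of $u(\cdot,t)$ there is at most $m(t)+\vep+C_0$. By convexity, on $B$ we have
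\[
u(x,t)-u(y,t)-\Psi(x,y)\le\frac{2r}{r_0}\big(m(t)+\vep+2C_0\big)+\vep.
\]
Choose $r$ with $4r(2+C_0/\vep)\le r_0$. Then the right-hand side is less than $m(t)$ whenever $m(t)>2\vep$, and Theorem \ref{thm:two} applies.

In both cases
\[
\limsup_{t\to\infty}\max_{K\times K}\big(u(x,t)-u(y,t)-W(x)+W(y)\big)\le3\vep.
\]
Since $\vep$ and $K$ are arbitrary, $u(\cdot,t)-u(0,t)\to W$ locally uniformly.

Finally, choose $\delta>0$ so that $\phi_\pm=W\pm\delta|x|^2$ satisfy $|f(\M[\phi_\pm])-c|\le\vep$ on $\ol B_{r_0}$. For large $t$, the maximum of $u(\cdot,t)-\phi_+$ over $\ol B_{r_0}$ is attained only at interior points, and equals $u(0,t)+o(1)$. By the proof of Lemma \ref{lem:comp}, this maximum minus $(c+\vep)t$ is nonincreasing for large $t$. Likewise $\min_{\ol B_{r_0}}(u-\phi_-)-(c-\vep)t$ is nondecreasing. Hence $u(0,t+s)-u(0,t)\to cs$, locally uniformly in $s$.
\end{proof}

\subsection{The phase shift for $\alpha>n$}

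We work under the assumptions of Theorem \ref{thm:phase}. The guiding picture is as follows. At time $t$ the solution resembles the wave up to slopes of order
\[
R=R(t)=t^{1/q},
\]
while steeper parts still remember $u_0$. The transition layer has width $t/R=t^{-1/\gamma}$. Seen from the interior, it moves the boundary inward by $\ell_\pm t^{-1/\gamma}$. Substituting this smaller or larger domain into $c=f(\int g/|\Omega|)$ suggests the formula of the theorem. We now construct barriers which prove it.

For $p\in\R$ put $G(p)=b^{1-n}|p|^{n-1}g(pe_1)$, so that $\int_\R G=2b\lambda/n$. We call the half-lines $\pm p>0$ the two \emph{ends}, and omit the sign when discussing one of them. For $n\ge2$ all choices are the same at both ends. Let $\bar a=a_\pm$ if $\gamma=\gamma_*$, and $\bar a=0$ if $\gamma>\gamma_*$. The condition $\gamma\ge\gamma_*$ means $q\ge n+1-\alpha$. So (A2) gives, for $\xi>0$,
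\begin{equation}\label{Gt}
G_t(\xi):=t^{-1}R^2G(\pm R\xi)\le C\xi^{q-2},\qquad \lim_{t\to\infty}G_t(\xi)=\bar a\,\xi^{q-2}.
\end{equation}

Let $\rho(p,t)\ge0$ be continuous, with $\rho(0,t)>0$ and
\begin{equation}\label{mass}
\int_\R G\rho\,dp=\frac{2b}n.
\end{equation}
Given also a function $k(t)$, define
\begin{equation}\label{XY}
Y=\frac bn-\int_p^\infty G\rho,\qquad |X|^{n-1}X=nb^{n-1}Y,\qquad v=\int_0^pX-k(t).
\end{equation}
If $n\ge2$, then $\rho$ and $v$ are even, and we regard $v$ as a radial function on $\R^n$. In all cases $v$ is convex and $C^2$ in $p$, and $\det D^2v=g\rho$. Let $\Phi(\cdot,t)$ be its Legendre transform, which is finite on $\Omega$. Where $\rho>0$, we have $\M[\Phi]=1/\rho$ and $\Phi_t=-v_t$ at the point $x=Dv$.

The choice $\rho\equiv1/\lambda$ gives $\Phi=W-\min W+k$. We denote the corresponding functions by $X_W$ and $Y_W$. If $G\rho=(e+o(1))|p|^{q-2}$ at an end, then $b-|X|=((1+\gamma)e+o(1))|p|^{q-1}$. Therefore, at that end,
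\begin{equation}\label{De}
(b-|x|)^\gamma\,\Phi\to D(e):=\gamma^{-1}\big((1+\gamma)e\big)^{1+\gamma}.
\end{equation}
In particular $D_\pm^W=D(a_\pm/\lambda)$ when $\gamma=\gamma_*$.

Put $\cN(\rho)=f(1/\rho)-c$. This function decreases from $\cN(0)=\infty$ to $-c$, and vanishes at $1/\lambda$. We write $\langle\xi\rangle=\min\{\xi,1\}$.

\begin{defi}
A \emph{layer} is a pair $(\varrho,P)$ of functions on $[0,\infty)$ such that:
\begin{itemize}
\item $\varrho\in C^1$, $\varrho\ge0$, $\varrho(0)=1/\lambda$ and $\int_0^\infty\xi^q|\varrho'|\,d\xi<\infty$;
\item $P\in C^2$ is convex, $P(0)=P'(\infty)=0$, $P''=0$ near $0$, and $\xi^{2-q}P''$ is constant for large $\xi$.
\end{itemize}
To a layer we associate $e=\bar a\varrho(\infty)+\lim_{\xi\to\infty}\xi^{2-q}P''$ and
\begin{align*}
I(\xi)&=-\frac{\bar a}q\int_0^\infty\min\{\xi,\tau\}\,\tau^{q-1}\varrho'(\tau)\,d\tau+\frac1q\xi P'(\xi)-P(\xi),\\
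L&=\int_0^\infty\Big(\bar a\xi^{q-2}\big(\varrho-\tfrac1\lambda\big)+P''\Big)d\xi=-\gamma I'(0).
\end{align*}
It is an \emph{upper layer} if $e>0$, $\inf\varrho>0$, and $I\ge\cN(\varrho)+\delta\langle\xi\rangle$ for some $\delta>0$. It is a \emph{lower layer} if, for some $\delta>0$, we have $I\le\cN(\varrho)-\delta\langle\xi\rangle$ everywhere and $I\le-c-\delta$ where $P''>0$.
\end{defi}

\begin{prop}\label{prop:barrier}
Let an upper layer be given at each end, or a lower layer at each end. Then there are $T_0$, and functions $\rho$ and $k$ defined for $t\ge T_0$, with the following properties.
\begin{itemize}
\item[(i)] $\Phi(\cdot,t)-k(t)\to W-\min W$ locally uniformly, and
\[
k'(t)=c+\Big(\frac{n\lambda f'(\lambda)}{2b}(L_++L_-)+o(1)\Big)t^{-1/\gamma}.
\]
\item[(ii)] $\Phi(\cdot,t)$ satisfies \eqref{De} at each end. It is bounded near an end at which $P=0$ and $\varrho$ has compact support.
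\item[(iii)] For upper layers: if $T\ge T_0$ and $u(\cdot,t_0)\le\Phi(\cdot,T)+C$, then $u(\cdot,t_0+s)\le\Phi(\cdot,T+s)+C$ for all $s\ge0$. For lower layers: if $u_0\ge\Phi(\cdot,T_0)-C$, then $u(\cdot,s)\ge\Phi(\cdot,T_0+s)-C$ for all $s\ge0$.
\end{itemize}
\end{prop}

\begin{proof}
\ul{\textit{Step 1. Choice of $\rho$.}}
Take a smooth $\chi:[0,\infty)\to[0,1]$ with $\chi(0)=1$. Let it be supported in an interval $[0,\xi_0]\subset[0,1]$ on which $\varrho\ge1/(2\lambda)$ and $P''=0$ for both layers. With $\xi=|p|/R$, put at each end
\begin{equation}\label{rho}
\rho(p,t)=\varrho(\xi)+\vep(t)\chi(\xi)+\frac{P''(\xi)}{G_t(\xi)},
\end{equation}
where $\vep(t)$ is determined by \eqref{mass}. Explicitly,
\[
\vep(t)\int_\R G\chi\,dp=-\frac tR\sum_\pm\int_0^\infty\Big(G_t\big(\varrho-\tfrac1\lambda\big)+P''\Big)d\xi.
\]
By \eqref{Gt} and dominated convergence,
\begin{equation}\label{eps}
\vep(t)=-\Big(\frac{n(L_++L_-)}{2b\lambda}+o(1)\Big)t^{-1/\gamma}.
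\end{equation}
Thus $\rho\ge0$ for large $t$, and $X\to X_W$ locally uniformly. This proves the first assertion of (i), and (ii) follows from \eqref{rho}.

\smallskip\noindent\ul{\textit{Step 2. The differential inequality.}}
We treat $p\ge0$; the other end is symmetric. Differentiation at fixed $p$ gives
\begin{equation}\label{Yt}
-Y_t=\frac1R\Big(-\frac1q\int_\xi^\infty G_t(\tau)\,\tau(\varrho'+\vep\chi')\,d\tau+\big(\tfrac1q\xi P'-P\big)'\Big)+\vep'\int_p^\infty G\chi.
\end{equation}
The same differentiation in \eqref{mass} shows that $\vep'=O(1/R)$.

Integrate \eqref{Yt} over $[0,p]$. We have $\min\{\xi,\tau\}\le\langle\xi\rangle\max\{\tau,1\}$. So, by \eqref{Gt}, the first term contributes $I(\xi)+o(1)\langle\xi\rangle$, uniformly in $\xi$. The last term contributes at most
\[
\frac CR\int_0^R\min\{p,s\}\,s^{q-2}\,ds\le C\langle\xi\rangle^qR^{q-1}
\]
in absolute value. By Young's inequality, for every $\eta>0$ and all large $t$,
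\begin{equation}\label{speed}
\Big|-\int_0^pY_t-I(\xi)\Big|\le\eta\langle\xi\rangle+\frac{C_\eta}R.
\end{equation}
The same estimates give $|Y_t|\le C/R$ and $\int_0^\infty|Y_t|\le C$, and hence $\int_0^p|Y_t|\le C\langle\xi\rangle$.

We claim that \eqref{speed} also holds with $X_t$ in place of $Y_t$. For $n=1$ the two coincide. For $n\ge2$ we have $X_t=(b/X)^{n-1}Y_t$. The factor is as close to $1$ as we wish for $p\ge p_1$, if $p_1$ and $t$ are large. On $[0,p_1]$ we have $\rho\to1/\lambda$ and $\rho_t=O(1/R)$, so $X_t=XY_t/(nY)=O(1/R)$. The claim follows.

Since $\cN$ is $C^2$ on $(0,\infty)$, we also have
\[
\cN(\varrho+\vep\chi)=\cN(\varrho)+\cN(\tfrac1\lambda+\vep)+O(\vep)\langle\xi\rangle.
\]
Fix $\eta=\delta/2$, with $\delta$ admissible for both layers. Choose $k$ with
\[
k'=c+\cN(\tfrac1\lambda+\vep)\pm C_\eta/R,
\]
where the sign is $+$ for upper layers and $-$ for lower layers. Since $\cN'(1/\lambda)=-\lambda^2f'(\lambda)$, \eqref{eps} gives the rest of (i).

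Let $t$ be large. For upper layers we obtain
\[
-v_t\ge c+\cN(\varrho+\vep\chi)\ge f(1/\rho).
\]
For lower layers we obtain $-v_t\le f(1/\rho)$ where $P''=0$. Where $P''>0$, we have $-v_t<0\le f(1/\rho)$. In both cases $v_t$ is bounded and continuous.

\smallskip\noindent\ul{\textit{Step 3. Comparison.}}
For upper layers, $1/\rho$ is bounded and $\Phi\to\infty$ at $\partial\Omega$. For $\theta<1$, the function $\Phi_\theta=\theta\Phi(x/\theta,t)$ therefore satisfies $\partial_t\Phi_\theta\ge f(\M[\Phi_\theta])-\omega_\theta$ on $\theta\Omega$, where $\omega_\theta\to0$ as $\theta\to1$. By convexity, $\Phi_\theta\ge\Phi-(1-\theta)\Phi(0,t)$. We apply Lemma \ref{lem:comp}(b) to $\Phi_\theta+\omega_\theta t$ plus a constant, and let $\theta\to1$.

For lower layers, let $\Phi^\theta$ be the Legendre transform of $v+\theta\wh W$, where $\theta>0$ is small. It is $C^{2,1}$ on $(1+\theta)\Omega$. Since $\wh W\ge0$, we have $\Phi^\theta\le\Phi$, and $\Phi^\theta\to\Phi$ in $\Omega$ as $\theta\to0$. Moreover,
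\[
\det D^2(v+\theta\wh W)\le g\,\big((1+C\theta)\rho+C\theta\big).
\]
This is immediate for $n=1$. For $n\ge2$ it follows from $C^{-1}\le X/X_W\le C$. For each constant $S$, the function $\rho\mapsto\min\{S,f(1/\rho)\}$ is continuous on $[0,\infty]$. Since $v_t$ is bounded, we get $\partial_t\Phi^\theta\le f(\M[\Phi^\theta])+\omega_\theta$, where $\omega_\theta\to0$ as $\theta\to0$. Now apply Lemma \ref{lem:comp}(a) and let $\theta\to0$.
\end{proof}

\begin{lem}\label{lem:layers}
Fix an end. Let $e_0\ge0$, let $\ell$ be given by \eqref{ell} with $D_\pm=D(e_0)$, and let $\eta>0$.
\begin{itemize}
\item[(a)] There is an upper layer with $e>e_0$ and $L\le\ell+\eta$. If $\gamma>\gamma_*$, we can take $\varrho\ge1/\lambda$.
\item[(b)] There is a lower layer with $L\ge\ell-\eta$ for which either $e<e_0$, or $P=0$ and $\varrho$ has compact support.
\end{itemize}
\end{lem}

\begin{proof}
Suppose first that $\gamma>\gamma_*$, so that $\bar a=0$. For $e,c'>0$ put $\xi_1=(qc'/e)^{1/q}$. The choice $P''=e\xi^{q-2}\mathbf 1_{\{\xi>\xi_1\}}$ gives
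\[
I=-c'\min\{\xi/\xi_1,1\},\qquad L=(D(e)/c')^{1/\gamma}.
\]
Averaging $P$ over $c'$ in a sufficiently short interval makes $P''$ continuous.

For (a), take $e$ slightly above $e_0$ and $c'$ slightly below $c$. Then $\inf I>-c$ and $I\ge-C\xi$. So there is a nondecreasing, eventually constant $\varrho$ with $\cN(\varrho)\le I-\delta\langle\xi\rangle$. For (b) with $e_0>0$, take $e$ slightly below $e_0$, $c'$ slightly above $c$, and $\varrho\equiv1/\lambda$. For (b) with $e_0=0$, take $P=0$ and $\varrho=(1-\xi)_+^2/\lambda$. Then $I=0$ and $L=0=\ell$.

Suppose now that $\gamma=\gamma_*$. We take $P=0$ and use Lemma \ref{lem:ode}. Put $e(s)=\bar a\varrho_s(\infty)$ and $s_0=\sup\{s:e(s)>e_0\}$, so that $\ell=-\gamma s_0$.

Let $s\ne0$ and $e(s)>0$. Then $N_s$ is bounded and $j(s)=0$. By \eqref{rep}, $(\varrho_s,0)$ is a layer with $I=N_s=\cN(\varrho_s)$. The rescaled function $\varrho(\xi)=\varrho_s(\theta\xi)$ has
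\[
e=e(s),\qquad L=-\gamma s\,\theta^{1-q},\qquad I-\cN(\varrho)=(\theta^{-q}-1)N_s(\theta\xi).
\]
The function $N_s$ has a fixed sign, and $|N_s|$ is at least a positive multiple of $\langle\xi\rangle$. So we get an upper layer for $\theta$ on one side of $1$, and a lower layer on the other side. Taking $s$ slightly below $s_0$ proves (a).

For (b), take $s\neq0$ slightly above $s_0$. By Lemma \ref{lem:ode}(a), at most one $s$ has $e(s)=j(s)=0$, and we avoid it. If $j(s)=0$, the same lemma gives $0<e(s)<e_0$, and we rescale as above.

If $j(s)>0$, then $\varrho_s$ decreases. Let $\varrho=\varrho_s\zeta$, where $\zeta$ is smooth, nonincreasing, equal to $1$ on $[0,A]$ and to $0$ on $[2A,\infty)$. By \eqref{rep},
\[
I(\xi)\le N_s(\xi)-j(s)\xi+\frac{\bar aA^{q-1}}{q\lambda}\,\xi.
\]
Since $N_s\le\cN(\varrho)$, this is a lower layer for large $A$, and $L=-\gamma I'(0)\ge-\gamma s$.
\end{proof}

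\begin{proof}[Proof of Theorem \ref{thm:phase}]
Apply Lemma \ref{lem:layers} with $D(e_0)=D_\pm$. Let $\ol\Phi$ and $\ul\Phi$ be the resulting upper and lower barriers, with a common $T_0$. By (B) and Proposition \ref{prop:barrier}(ii), $\ul\Phi(\cdot,T_0)-C\le u_0\le\ol\Phi(\cdot,T_0)+C$. Hence
\begin{equation}\label{sandwich}
\ul\Phi(\cdot,T_0+t)-C\le u(\cdot,t)\le\ol\Phi(\cdot,T_0+t)+C.
\end{equation}
If $\gamma\ge1$, then $\int_1^\infty s^{-1/\gamma}ds=\infty$. So (b) follows from Proposition \ref{prop:barrier}(i) by letting $\eta\to0$.

Let $\gamma<1$. After increasing $\gamma$ slightly, we may assume that $\gamma>\gamma_*$ and $D_\pm=0$. For every barrier, $k(t)-ct$ now converges. So $u(0,t)-ct$ is bounded, by \eqref{sandwich}. By \eqref{rho} we have $G\rho\le C|p|^{q-2}$ uniformly in $t$, and hence $\ol\Phi-k\le C(b-|x|)^{-\gamma}$. Consequently
\begin{equation}\label{edge}
u(x,t)-u(0,t)\le C_1(b-|x|)^{-\gamma}\quad\text{in }Q_0.
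\end{equation}

Take a new upper barrier $\Phi$, with $D(e)>C_1$ and $\varrho\ge1/\lambda$ at both ends. For $p\ge0$, \eqref{rho} gives $Y-Y_W\le|\vep|\int_p^\infty G\chi$. Therefore
\[
\int_0^\infty(Y-Y_W)_+\,dp\le C|\vep|R^q\le Ct^{1-1/\gamma}\to0.
\]
We have $X-X_W\le C(Y-Y_W)_+$ for $p\ge1$, and $X\to X_W$ on $[0,1]$. With the symmetric estimate at the other end, we get $\sup_p\int_0^p(X-X_W)\to0$. Thus $\Phi-k\ge W-\min W-o(1)$, uniformly on all of $\Omega$.

Given $\delta>0$, we can therefore fix $T$ such that
\[
\Phi(\cdot,T)-\Phi(0,T)\ge W-\delta\ \text{ in }\Omega,\qquad \Phi(0,T+s)-\Phi(0,T)\le cs+\delta\ \text{ for }s\ge0.
\]
Using \eqref{edge} near $\partial\Omega$ and Theorem \ref{thm:wave} on the remaining compact set, we find for all large $t$ that
\[
u(\cdot,t)-u(0,t)\le\Phi(\cdot,T)-\Phi(0,T)+2\delta\quad\text{in }\Omega.
\]
Proposition \ref{prop:barrier}(iii) gives $u(0,t+s)\le u(0,t)+cs+3\delta$ for all $s\ge0$. So the upper and lower limits of $u(0,t)-ct$ differ by at most $3\delta$. Since $\delta$ is arbitrary, (a) follows from Theorem \ref{thm:wave}.
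\end{proof}

\subsection{Growth for $\alpha=n$}

Only slopes up to about $t$ matter at time $t$, and the integral of $g$ over these slopes grows like $\log t$.

\begin{proof}[Proof of Theorem \ref{thm:growth}(a)]
Use Lemma \ref{lem:growth} with $R=T(\log T)^{\beta+1}$. As $T\to\infty$,
\[
\mu_R\sim\Lambda\log T,\qquad S_R\sim\big((1-3\eta)^{-n-1}\Lambda\log T\big)^\beta,\qquad H_R=o(T).
\]
In particular $TS_R=o(R)$. Hence, uniformly on $(1-4\eta)\ol\Omega$,
\[
(1-\eta)^{(n+1)\beta}-o(1)\le\frac{u(x,T)}{T(\Lambda\log T)^\beta}\le(1-3\eta)^{-(n+1)\beta}+o(1).
\]
Let $\eta\to0$.
\end{proof}

\subsection{Growth for $\alpha<n$}

For large solutions the right-hand side of the equation is almost homogeneous of degree $\beta(n-\alpha)<1$. This suggests $u\approx t^\sigma V$. The limit coefficient $g_\infty(p)=a(p/|p|)|p|^{-\alpha}$ may be singular at $p=0$, so we need a separate condition there. Fix $k>\max\{2,\frac{2n-\alpha}{n-\alpha}\}$.

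\begin{defi}\label{def:V}
An upper semicontinuous $V:\Omega\to[0,\infty)$ is a sub-solution of \eqref{Veq} if the following hold at every $x_0$ with $V(x_0)>0$.
\begin{itemize}
\item If $V-\phi$ has a local maximum at $x_0$ and $D\phi(x_0)\ne0$, then $g_\infty(D\phi)\cD(D^2\phi)\ge(\sigma V)^{1/\beta}$ there.
\item For no $A>0$ does $V-A|x-x_0|^k$ have a local maximum at $x_0$.
\end{itemize}
A lower semicontinuous $V:\ol\Omega\to[0,\infty]$ is a super-solution if $g_\infty(D\phi)\cD(D^2\phi)\le(\sigma V)^{1/\beta}$ at every finite local minimum of $V-\phi$ relative to $\ol\Omega$ at which $D\phi\ne0$. A solution is a continuous sub-solution $V$ such that $V_*$ is a super-solution.
\end{defi}

\begin{lem}\label{lem:V}
Let $V_1$ be a sub-solution and $V_2$ a super-solution of \eqref{Veq}. Then $V_1\le V_2$ in $\Omega$ and $(V_1)_*\le V_2$ on $\partial\Omega$.
\end{lem}

\begin{proof}
For $z\in\Omega$ and $0<\theta<1$, put $V_\theta(x)=\theta^{\sigma\beta(2n-\alpha)}V_1(z+\theta(x-z))$. By scaling, $V_\theta$ is a sub-solution in a neighborhood of $\ol\Omega$. Suppose that $V_\theta>V_2$ somewhere on $\ol\Omega$. Maximize
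\[
V_\theta(x)-V_2(y)-j|x-y|^k
\]
over $y\in\ol\Omega$ and $x$ in a compact neighborhood of $\ol\Omega$. For large $j$, at a maximum point $x$ is interior to this neighborhood and $V_\theta(x)>V_2(y)\ge0$. The second condition for sub-solutions excludes $x=y$. The theorem on sums then gives $p\ne0$ and $X\le Y$ with
\[
(\sigma V_\theta(x))^{1/\beta}\le g_\infty(p)\cD(X)\le g_\infty(p)\cD(Y)\le(\sigma V_2(y))^{1/\beta},
\]
a contradiction. Thus $V_\theta\le V_2$ on $\ol\Omega$. Evaluate this at $z$, or at a boundary point, and let $\theta\to1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:growth}(b)]
Define, on $\Omega$ and on $\ol\Omega$ respectively,
\[
\ol V(x)=\limsup_{(y,t)\to(x,\infty)}t^{-\sigma}u^*(y,t),\qquad \ul V(x)=\liminf_{(y,t)\to(x,\infty)}t^{-\sigma}u_*(y,t).
\]
Lemma \ref{lem:growth}, with $R$ a large multiple of $T^\sigma$, shows that $\ol V$ is locally bounded. Since $u\ge\inf u_0$, we have $\ul V\ge0$.

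Let $\ol V-\phi$ have a strict local maximum at $x_0$, with $\ol V(x_0)>0$. Choose $(y_j,T_j)$ realizing the upper limit at $x_0$. Then
\[
t^{-\sigma}u^*(x,t)-\phi(x)-\big(\log(t/T_j)\big)^2
\]
has local maximum points $(x_j,t_j)$ with $x_j\to x_0$, $t_j/T_j\to1$ and $t_j^{-\sigma}u^*(x_j,t_j)\to\ol V(x_0)$. The sub-solution inequality reads
\[
t_j^{\sigma-1}\big(\sigma\ol V(x_0)+o(1)\big)\le f\big(t_j^{\sigma(n-\alpha)}M_j\big),\qquad M_j=t_j^{\sigma\alpha}g(t_j^\sigma D\phi(x_j))\,\cD(D^2\phi(x_j)).
\]
Since $\sigma-1=\sigma\beta(n-\alpha)$, (A3) gives $\liminf M_j\ge(\sigma\ol V(x_0))^{1/\beta}$.

If $D\phi(x_0)\ne0$, then $M_j\to g_\infty(D\phi)\cD(D^2\phi)$ at $x_0$. If $\phi=A|x-x_0|^k$ and $r_j=|x_j-x_0|$, then by the choice of $k$,
\[
M_j\le C\big(t_j^{-\sigma}+r_j^{k-1}\big)^{-\alpha}r_j^{n(k-2)}\to0,
\]
which is impossible. Any maximum can be made strict by adding $|x-x_0|^k$ to $\phi$. So $\ol V$ is a sub-solution. The same argument at minimum points in $\ol\Omega$ shows that $\ul V$ is a super-solution.

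By Lemma \ref{lem:V}, $\ol V=\ul V=:V$ in $\Omega$, and $\ul V=V_*$ on $\ol\Omega$. Thus $t^{-\sigma}u\to V$ locally uniformly, and $V$ solves \eqref{Veq}. The same lemma gives uniqueness.

Finally, fix $z\notin\ol\Omega$ and test $V_*$ at a minimum point of $V_*-\vep|x-z|^2$. This gives $V\ge c_1\vep^{\beta(n-\alpha)}-C\vep$ with $c_1>0$. The right-hand side is positive for small $\vep$.
\end{proof}

\appendix
\section{Traveling wave solutions and boundary layers}

The first assertion below is known. It provides the wave and the profiles used in our barriers.

\begin{prop}\label{prop:U}
Let $h\in C(\R^n)$ be positive and satisfy (A4) in place of $g$. Let $\mu\in C^\infty(\ol\Omega)$ be positive, with $\int_\Omega\mu=\int_{\R^n}h$. Up to an additive constant, there is a unique convex $U$ on $\Omega$ whose gradient pushes $\mu\,dx$ forward to $h\,dp$. The map $DU:\Omega\to\R^n$ is a $C^1$ diffeomorphism, and $h(DU)\det D^2U=\mu$.

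For each compact $K\subset\Omega$ there is $c_K>0$, depending only on $K$ and $\Omega$, such that
\begin{equation}\label{height}
c_K\min\mu\le\int_{|p|\ge H/d}h\,dp,\qquad\text{where }H=\max_KU-\min_\Omega U.
\end{equation}
\end{prop}

\begin{proof}
For $n=1$ the first assertion follows by integration. For $n\ge2$, existence and uniqueness are due to McCann \cite{Mc}. The regularity is the corollary of \cite[Theorem 1]{CF} for a convex source and the target $\R^n$, which rests on Caffarelli's theory.

Let the maximum over $K$ be attained at $x_0$. By convexity, $U\ge U(x_0)$ on the part of $\Omega$ in some half-space through $x_0$. This part has measure at least $c_K$, and $|DU|\ge H/d$ on it. This proves \eqref{height}.
\end{proof}

The function $U$ may be finite at boundary points. The following modification is not.

\begin{lem}\label{lem:shrink}
Let $U$ be as above and $J(z)=-\log(1-|z|^2/r_0^2)$. For $0<\theta<1$, define on $\Omega^\theta=\theta\Omega+(1-\theta)B_{r_0}\Subset\Omega$
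\[
U^\theta(x)=\inf\{\theta U(x')+(1-\theta)J(z):x=\theta x'+(1-\theta)z\}.
\]
Then $U^\theta(x)$ is $C^2$ in $(x,\theta)$, and tends to $\infty$ at $\partial\Omega^\theta$, locally uniformly in $\theta$. The infimum is attained at a point $x'$ with $|x-x'|\le(1-\theta)d$. With $p=DU^\theta(x)=DU(x')$,
\[
\M[U^\theta](x)\le\theta^{-n}\M[U](x'),\qquad -\partial_\theta U^\theta(x)\ge r_0|p|-\max_{\ol B_{2r_0}}U.
\]
Also $U^\theta(x)\ge\theta U(x')$, and $U^\theta(x)\le\theta U(x/\theta)$ for $x\in\theta\Omega$.
\end{lem}

\begin{proof}
The function $U^\theta$ is the Legendre transform of $\theta\wh U+(1-\theta)\wh J$, which is $C^2$ on $\R^n$ with positive Hessian. So the equation $x=\theta D\wh U(p)+(1-\theta)D\wh J(p)$ determines $p$ as a $C^1$ function of $(x,\theta)$. The infimum is attained at $x'=D\wh U(p)$, $z=D\wh J(p)$, and
\[
DU^\theta=p,\qquad \partial_\theta U^\theta=\wh J(p)-\wh U(p),\qquad 0<D^2U^\theta\le\theta^{-1}D^2U(x').
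\]
We have $\wh J(p)\le r_0|p|$ and $\wh U(p)\ge2r_0|p|-\max_{\ol B_{2r_0}}U$. Since $(1-\theta)(r_0-|z|)\le\operatorname{dist}(x,\partial\Omega^\theta)$ and $U$ is bounded from below, $U^\theta\to\infty$ at the boundary. The last two inequalities follow from $J\ge0=J(0)$.
\end{proof}

We end with the boundary layer equation \eqref{ode}. Here $f$ is as in Theorem \ref{thm:phase}, and $\bar a$ stands for $a_+$ or $a_-$.

\begin{lem}\label{lem:ode}
For each $s\in\R$, \eqref{ode} has a unique solution $N_s\in C^1([0,\infty))$, and it is monotone. The limits $\varrho_s(\infty)$ and $j(s)=N_s'(\infty)$ are finite and nonnegative, and
\begin{equation}\label{rep}
N_s(\xi)=j(s)\xi-\frac{\bar a}q\int_0^\infty\min\{\xi,\tau\}\,\tau^{q-1}\varrho_s'(\tau)\,d\tau.
\end{equation}
\begin{itemize}
\item[(a)] If $s_1<s_2$, then $\varrho_{s_1}(\infty)\ge\varrho_{s_2}(\infty)$. The inequality is strict if $j(s_2)=0$.
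\item[(b)] $\varrho_s(\infty)\to\infty$ as $s\to-\infty$, and $\varrho_s(\infty)\to1/\lambda$ as $s\to0$. For large $s$ we have $j(s)>0$ and $\varrho_s(\infty)=0$.
\end{itemize}
\end{lem}

\begin{proof}
The function $r(N)=1/f^{-1}(c+N)$ is $C^2$ on $(-c,\infty)$, with $r'<0$. Since $\xi^{q-1}$ is integrable at $0$, there is a unique local solution. It satisfies
\begin{equation}\label{Np}
N_s'(\xi)=s\exp\Big(\frac{\bar a}q\int_0^\xi\tau^{q-1}r'(N_s)\,d\tau\Big).
\end{equation}
So $N_s'$ keeps its sign, $|N_s'|$ is nonincreasing, and
\[
\frac{\bar a}q\int_0^\xi\tau^{q-1}|\varrho_s'|\,d\tau=|s|-|N_s'(\xi)|.
\]
Hence $N_s$ and $\varrho_s$ are bounded on bounded intervals, and the solution is global. Two integrations give \eqref{rep}. If $s\ge0$, then $j(s)\ge0$ and $\varrho_s\le1/\lambda$. If $s<0$, then $-c<N_s\le0$, so $j(s)=0$. In that case \eqref{rep} gives $\int_0^\infty\tau^q|\varrho_s'|\,d\tau<\infty$, so $\varrho_s(\infty)$ is finite.

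(a) Let $Z=N_{s_2}-N_{s_1}$, which is positive for small $\xi>0$. Multiply the equation for $Z$ by $\xi^{1-q}$ and integrate by parts twice. This gives
\[
\frac{\bar a}q(\varrho_{s_1}-\varrho_{s_2})=-\xi^{1-q}Z'+(1-q)\xi^{-q}Z+q(1-q)\int_0^\xi\tau^{-q-1}Z\,d\tau.
\]
At a first positive zero of $Z$, the left-hand side would vanish and the right-hand side would be positive. So $Z>0$ on $(0,\infty)$, which proves the weak inequality.

If $j(s_2)=0$, then also $j(s_1)=0$. So $|N_{s_i}'|=\frac{\bar a}q\int_\xi^\infty\tau^{q-1}|\varrho_{s_i}'|\,d\tau=o(\xi^{q-1})$. Letting $\xi\to\infty$ in the identity gives the strict inequality.

(b) Suppose that $j(s)=0$ and $\varrho_s(\infty)\le E$. Then $|\varrho_s-1/\lambda|\le C_E\min\{1,|s|\xi\}$, and
\[
|s|=\frac{\bar a(1-q)}q\int_0^\infty\xi^{q-2}|\varrho_s-1/\lambda|\,d\xi\le C_E'|s|^{1-q}.
\]
So $|s|$ is bounded in terms of $E$. This proves the assertions for $s\to\pm\infty$. Finally, as long as $|N_s|\le c/2$, \eqref{Np} gives $|N_s'|\le|s|e^{-c_1\xi^q}$ with $c_1>0$. Hence $\sup|N_s|\le C|s|$ for small $|s|$.
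\end{proof}

\end{document}
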